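# The smallest singular value of deformed rectangular random matrices under a second moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Rudelson–Vershynin lower tail estimate, with no loss, for the smallest singular value of $TX-B$. The entries of $X$ need only be independent and anti-concentrated, with bounded average second moment. The inner dimension is arbitrary, and there is no upper bound on $\|T\|$ or $\|B\|$. The result is new even for $T=I$ and $B=0$, where it proves a conjecture of Dabagia and Fernandez. We also extend a theorem of Letwin and Polavarapu on ill-conditioned $T$ to all rectangular shapes, under a much weaker moment assumption.

## 1. Introduction

Throughout, $n\le N\le M$ and
$$d=N-n+1 .$$
All matrices are real. The $M\times n$ matrix $X$ has independent entries. The $N\times M$ matrix $T$ and the $N\times n$ matrix $B$ are deterministic. Singular values are ordered as $s_1\ge s_2\ge\cdots$. We study the estimate
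$$\mathbb P\Big(s_n(TX-B)\le \varepsilon\frac d{\sqrt N}\Big)\le (C\varepsilon)^{d}+2e^{-cN}\qquad(\varepsilon\ge0).\tag{1}$$
This is the usual scale, since $d/(2\sqrt N)\le\sqrt N-\sqrt{n-1}\le d/\sqrt N$.

### Previous results

Call a random variable *standardized* if it has mean $0$ and variance $1$. Rudelson and Vershynin [RV09] proved (1) for $T=I$, $B=0$ and i.i.d. standardized subgaussian entries. The best extensions we know are the following.

* **Deformed rectangular matrices.** Yang [Y] assumes that $M=O(N)$, $s_1(T)\asymp s_N(T)\asymp1$ and $\|B\|=O(\sqrt N)$, and that $X$ has identically distributed rows with standardized entries. He obtains (1) for subgaussian entries. If all moments are bounded, he obtains it with a loss $N^{-\tau}$ in the threshold and with $N^{-\Gamma}$ in place of the exponential term, for any fixed $\tau,\Gamma>0$.
* **Rectangular matrices with $T=I$, $B=0$.** Extending Livshyts [L], Dabagia and Fernandez [DF] obtain the bound $(C\varepsilon\log(1/\varepsilon))^d+e^{-cN}$ for standardized, uniformly anti-concentrated entries. They remove the logarithm when the $(2+\delta)$-th moments are bounded or when $d\gtrsim n/\log n$. They conjecture that the extra moment assumption is unnecessary.
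* **Square matrices with $T=I$.** Extending Rebrova and Tikhomirov [RT], Livshyts, Tikhomirov and Vershynin [LTV] prove (1) for uniformly anti-concentrated entries with $\mathbb E\|X-B\|_{HS}^2=O(N^2)$. Jain, Sah and Sawhney [JSS] prove (1) for i.i.d. subgaussian entries under condition (H3) below.
* **Ill-conditioned $T$.** For $n=N=M$, Letwin and Polavarapu [LP] prove $\mathbb P(s_N(TX)\le\varepsilon/\|T^{-1}\|_{HS})\le C\varepsilon+e^{-cN}$. Their entries are standardized and anti-concentrated, with bounded fourth moments. They ask whether the fourth moment assumption can be removed.

### New results

**Theorem 1.** *Let $a,\kappa\in(0,1/2]$ and $K\ge1$. Let $s_N(T)\ge1$, and let $\Pi$ be the orthogonal projection of $\mathbb R^M$ onto the row space of $T$. Assume:*

* **(H1)** $\sup_{z\in\mathbb R}\mathbb P(|X_{ij}-z|<a)\le1-a$ *for all $i,j$;*
* **(H2)** $\mathbb E\|\Pi X\|_{HS}^2\le KN^2$;
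* **(H3)** *at most $(1-\kappa)N$ singular values of $B$ exceed $K\sqrt N$.*

*Then (1) holds, with $C,c>0$ depending only on $a,\kappa,K$.*

Condition (H2) holds for every $M$ and $T$ if the entries are centered with variances at most $K$. Thus Theorem 1 removes both losses in Yang's theorem. It also removes the higher moments, the identical distribution, and the upper bounds on $M$, $\|T\|$ and $\|B\|$. For $T=I$ it proves the conjecture of [DF], and it contains the square results of [LTV] and [JSS] quoted above.

**Theorem 2.** *Let $q>1$ and $K\ge 1$. Suppose the entries of $X$ are standardized and $\mathbb E X_{ij}^2\log^q(e+|X_{ij}|)\le K$. Let $T$ have rank $N$, and put $\|T^+\|_{HS}^2=\sum_{i\le N}s_i(T)^{-2}$. Then*
$$\mathbb P\Big(s_n(TX)\le\frac{\varepsilon d}{\|T^+\|_{HS}}\Big)\le(C\varepsilon)^d+2e^{-cN}\qquad(\varepsilon\ge0),$$
*with $C,c>0$ depending only on $q$ and $K$.*

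This extends [LP] to all $n\le N\le M$ and replaces the fourth moment by a logarithmic strengthening of the second. We do not know whether that logarithm can be dropped under (H1).

**Sharpness and scope.** An example of Rudelson (see [JSS]) shows that (H3) is of the right order. Take $T=I$, $n=N$, entries uniform on $\{0,1\}$, and $B=\lambda\,\mathrm{diag}(0_k,I_{N-k})$. With probability $2^{-k}$ the first $k$ entries of the first column vanish, and then $s_N(X-B)\to0$ as $\lambda\to\infty$. So (1) forces $k\gtrsim N$. Absorbing $B$ into $X$ shows that (H2) cannot be omitted either. For tall matrices with i.i.d. entries and $T=I$, Tikhomirov [Ti] needs no moments at all. His theorem is not contained in ours.

**Method.** We follow the scheme of [RV08, RV09]: compressible vectors, least common denominators, and invertibility via distance. There are three main additional steps.

1. We condition on all large entries and move them into the shift. A related splitting appears in [Ti].
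2. We count arithmetically structured vectors by a Gaussian width estimate in $\mathbb R^N$, in place of lattice points in $\mathbb R^M$. This removes all dependence on $M$.
3. We prove the final estimate, for a $(2d-1)\times d$ matrix, with a completely arbitrary shift. Together with the first step, this removes the logarithm of [L, DF].

Our denominator is a variant of the randomized one in [LTV]. Projecting away the large singular values of a shift, and using nets adapted to the shift, are ideas used in [JSS].

## 2. Conventions and tools

We write $|\cdot|$ for Euclidean norm and for cardinality, $\mathbb B^m$ for the unit ball, and $P_F$ for the orthogonal projection onto $F$. The $j$-th column of a matrix $W$ is $W_j$, and $W_J$ is the submatrix with columns in $J$. The Gaussian width of a set is $w(\mathcal C)=\mathbb E\sup_{x\in\mathcal C}\langle x,g\rangle$, where $g$ is standard Gaussian.

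Constants $C,c>0$ depend only on the parameters of the theorems and may change from line to line. In a probability bound, $Ce^{-cN}$ can be replaced by $2e^{-c'N}$. In particular, we may assume that $N$ is large.

We use the following known facts, whose constants are absolute.

**(T1) Esseen's inequality** (see [RV09, §3]). For a random vector $Y\in\mathbb R^m$ and $\varepsilon>0$,
$$\sup_u\mathbb P(|Y-u|\le\varepsilon\sqrt m)\le(C\varepsilon)^m\int_{|\theta|\le\sqrt m/\varepsilon}|\mathbb Ee^{i\langle\theta,Y\rangle}|\,d\theta .$$

**(T2) Tensorization** [RV08, Lemma 2.2]. Suppose $Y_1,\dots,Y_k$ are independent and $\mathbb P(|Y_j|\le\varepsilon)\le K'\varepsilon$ for all $\varepsilon\ge\varepsilon_0$. Then $\mathbb P(\sum Y_j^2\le\varepsilon^2k)\le(CK'\varepsilon)^k$ for all $\varepsilon\ge\varepsilon_0$.

**(T3)** [RV13, Corollary 2.4]. If $\zeta$ is a vector of independent uniform signs and $\|U\|\le1$, then
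$$\sup_u\mathbb P(|U\zeta-u|\le\tfrac12\|U\|_{HS})\le2e^{-c\|U\|_{HS}^2}.$$

**(T4) The McMullen–Vitale inequality** [V]. For bounded $\mathcal C\subset\mathbb R^m$,
$$\mathbb E\sup_{x\in\mathcal C}e^{\langle x,g\rangle-|x|^2/2}\le e^{w(\mathcal C)}.$$

**(T5) Urysohn's inequality** (see [P, Chapter 1]). For compact $\mathcal C\subset\mathbb R^m$,
$$\operatorname{vol}\mathcal C\le(Cw(\mathcal C)/\sqrt m)^m\operatorname{vol}\mathbb B^m.$$

We also need two elementary estimates. Call a random vector $Y$ *$L$-subgaussian* if $\mathbb Ee^{\langle\theta,Y\rangle}\le e^{L^2|\theta|^2/2}$ for all $\theta$. If an $m\times m'$ matrix $W$ has independent $L$-subgaussian columns, a union bound over two $\frac14$-nets gives
$$\mathbb P(\|W\|>s)\le9^{m+m'}e^{-s^2/(8L^2)}.\tag{2}$$
If $|u_i|\le1$ and $\sum|u_i|^2\le N$, then Cauchy–Schwarz and Jensen give
$$\mathbb E\max_{|S|\le\delta N}\Big(\sum_{i\in S}\langle u_i,g\rangle^2\Big)^{1/2}\le\Big(\delta N\sum_i\mathbb E\langle u_i,g\rangle^4\Big)^{1/4}\le(3\delta)^{1/4}\sqrt N.\tag{3}$$

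**Standing assumptions for Sections 3–7.** We assume (H1)–(H3) and $TT^\top=I$. We put
$$A=TX-B,\qquad l=2d-1 .$$
The columns $t_i$ of $T$ satisfy $\sum t_it_i^\top=I$, so $|t_i|\le1$ and $\sum|t_i|^2=N$. We delete any zero columns of $T$ and the corresponding rows of $X$. Condition (H2) now reads $\mathbb E\|TX\|_{HS}^2\le KN^2$. By independence, every $X_{ij}$ is square integrable.

The auxiliary constants are fixed in the order $\eta,L,\mu,\beta$.

## 3. Sets of small Gaussian width

**Lemma 3.** *Let $Z_\alpha$ be finitely many independent variables satisfying (H1). Let $u_\alpha$ be vectors with $\sum u_\alpha u_\alpha^\top\preceq I$. For every vector $b$,*
$$\mathbb E\exp\Big(-\tfrac1{18}\Big|b+\sum Z_\alpha u_\alpha\Big|^2\Big)\le3\exp\Big(-c\sum|u_\alpha|^2\Big).$$

*Proof.* We use a standard symmetrization (compare [FP, §2]). Take independent copies $Z'_\alpha$ and independent signs $\zeta_\alpha$, and put $h_\alpha=|Z_\alpha-Z'_\alpha|/2$. Then $(Z_\alpha+Z_\alpha')/2+\zeta_\alpha h_\alpha$ has the law of $Z_\alpha$, and $\mathbb P(h_\alpha\ge a/2)\ge a$.

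Use this representation and condition on $Z,Z'$. Put
$$\Sigma=\sum h_\alpha^2u_\alpha u_\alpha^\top,\qquad\Sigma'=\sum\min(h_\alpha^2,1)u_\alpha u_\alpha^\top .$$
Let $U$ have columns $(I+\Sigma)^{-1/2}h_\alpha u_\alpha$. Then $\|U\|\le1$. Since $\Sigma'\preceq\Sigma$ and $\Sigma'\preceq I$,
$$\|U\|_{HS}^2=\operatorname{tr}\big(I-(I+\Sigma)^{-1}\big)\ge\operatorname{tr}\big(I-(I+\Sigma')^{-1}\big)\ge\tfrac12\operatorname{tr}\Sigma'.$$
As $(I+\Sigma)^{-1/2}$ is a contraction, (T3) bounds the conditional expectation by $3e^{-c\operatorname{tr}\Sigma'}$, with $c\le1$.

Finally, $c\operatorname{tr}\Sigma'$ is a sum of independent $[0,1]$-valued variables with total mean at least $\frac14ca^3\sum|u_\alpha|^2$. Apply $e^{-s}\le1-s/2$, valid on $[0,1]$, to each summand. ∎

Hadamard's inequality and independence of the columns give, for $\lambda\ge0$,
$$\mathbb E\det\Big(I+\frac\lambda N(TX)^\top TX\Big)\le\prod_j\Big(1+\frac\lambda N\mathbb E|TX_j|^2\Big)\le e^{\lambda KN}.\tag{4}$$

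In the next lemma, Gaussian smoothing plays the role of the random rounding in [L].

**Lemma 4.** *There are constants $w_0,c_0>0$ with the following property. Let $P$ be a deterministic orthogonal projection of rank at least $\kappa N/2$. Suppose that either $W=PA$ and $\|PB\|\le K\sqrt N$, or $W=PA^\top$ and $\|PB^\top\|\le K\sqrt N$. If $\mathcal C$ is a deterministic set of unit vectors with $w(\mathcal C)\le w_0\sqrt N$, then*
$$\mathbb P\Big(\inf_{x\in\mathcal C}|Wx|\le c_0\sqrt N\Big)\le2e^{-c_0N}.$$

*Proof.* For a unit vector $y$ we have $Wy=b+\sum X_{ij}u_{ij}$ with $b$ deterministic. Here $u_{ij}=y_jPt_i$ in the first case and $u_{ij}=\langle t_i,y\rangle Pe_j$ in the second. In both cases $\sum u_{ij}u_{ij}^\top=P$. Lemma 3 gives a constant $\gamma\in(0,1/6]$ such that
$$\mathbb Ee^{-|Wy|^2/2}\le3e^{-\gamma N}\qquad\text{whenever }|y|\ge1/3 .$$

Put $\tau^2=\gamma/(8K^2)$, $\sigma=\tau/\sqrt N$ and $w_0=\gamma\tau/2$. Let $\varphi$ be the density of $\sigma g$, and define
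$$f(y)=\sup_{x\in\mathcal C}\varphi(y-x),\qquad\Xi=\int e^{-|Wy|^2/2}f(y)\,dy,\qquad\Delta=\det(I+\sigma^2W^\top W).$$
By (T4), $\int f\le e^{w(\mathcal C)/\sigma}\le e^{\gamma N/2}$. If $|y|<1/3$ and $|x|=1$, then $|y-x|^2\ge|y|^2+1/3$. So $f(y)\le e^{-N/6}\varphi(y)$ for such $y$. Therefore $\mathbb E\Xi\le4e^{-\gamma N/2}$.

Next, $W^\top W\preceq2K^2N\,I+2Y^\top Y$, where $Y$ is $TX$ or its transpose. By (4),
$$\mathbb E\Delta\le(1+2K^2\tau^2)^Ne^{2K\tau^2N}\le e^{\gamma N/2}.$$

For every $x\in\mathcal C$, the symmetry of $g$ gives
$$\Xi\ge\mathbb E_ge^{-|Wx+\sigma Wg|^2/2}=e^{-|Wx|^2/2}\,\mathbb E_g\big[e^{-\sigma^2|Wg|^2/2}\cosh(\sigma\langle Wx,Wg\rangle)\big]\ge e^{-|Wx|^2/2}\Delta^{-1/2}.$$
Hence
$$\mathbb E\sup_{x\in\mathcal C}e^{-|Wx|^2/4}\le(\mathbb E\Xi)^{1/2}(\mathbb E\Delta)^{1/4}\le2e^{-\gamma N/8}.$$
Markov's inequality gives the claim with $c_0=\gamma/16$. ∎

**Fix $\eta\in(0,\kappa/12]$ with $4\eta^{1/4}\le w_0$.** Define the compressible vectors by
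$$\mathcal C_0=\Big\{x\in S^{n-1}:\ \sum_{j\notin S}x_j^2\le\eta\ \text{ for some }S\subset[n],\ |S|\le2\eta N\Big\}.$$
By (3), $w(\mathcal C_0)\le(\sqrt\eta+(6\eta)^{1/4})\sqrt N\le w_0\sqrt N$. By (H3), there is a projection $P$ of rank at least $\kappa N$ with $\|PB\|\le K\sqrt N$. Lemma 4 therefore gives
$$\mathbb P\Big(\inf_{x\in\mathcal C_0}|Ax|\le c_0\sqrt N\Big)\le2e^{-c_0N}.\tag{5}$$

## 4. Moving the large entries into the shift

Let
$$\Lambda=\{j:\mathbb E|TX_j|^2\le KN/\eta\},\qquad L^2=\frac{8K}{a\eta^2}.$$
At most $\eta N$ columns lie outside $\Lambda$. For $j\in\Lambda$, define the random set
$$I_j=\big\{i:\ \mathbb P(|X_{ij}-\mathbb EX_{ij}|>L)\le a/2\ \text{ and }\ |X_{ij}-\mathbb EX_{ij}|\le L\big\}.$$
For $j\notin\Lambda$, put $I_j=\emptyset$. Let $\mathcal G$ be the $\sigma$-field generated by the sets $I_j$ and the values $X_{ij}$ with $i\notin I_j$. It is generated by a separate function of each entry, so the entries remain independent given $\mathcal G$. Write
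$$\xi=X-\mathbb E_{\mathcal G}X,\qquad R=T\xi,\qquad A=A^0+R,$$
where $A^0$ is $\mathcal G$-measurable.

Given $\mathcal G$, each $\xi_{ij}$ is centered and lies in an interval of length $2L$. It vanishes if $i\notin I_j$. If $i\in I_j$, then (H1) gives $\mathbb P_{\mathcal G}(|\xi_{ij}|\ge a)\ge a/2$, so $\mathbb E_{\mathcal G}\xi_{ij}^2\ge a^3/2$. By Hoeffding's lemma, the columns of $R$ are conditionally $L$-subgaussian. By (2),
$$\mathbb P_{\mathcal G}(\|R\|>7L\sqrt N)\le e^{-N}.\tag{6}$$

**Lemma 5.** *There are a constant $K_1$ and an event $\mathcal A\in\mathcal G$, of probability at least $1-Ce^{-cN}$, on which:*

* *(a) $\sum_{i\notin I_j}|t_i|^2\le\eta N$ for every $j\in\Lambda$;*
* *(b) $|(A^0)^\top\theta|\le K_1\sqrt N|\theta|$ on a subspace $V_0\subset\mathbb R^N$ of dimension at least $3\kappa N/4$;*
* *(c) the columns $A_j$, $j\notin\Lambda$, are linearly independent.*

*Proof.* All three properties are $\mathcal G$-measurable.

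(a) By Chebyshev's inequality, $\mathbb P(i\notin I_j)\le2\operatorname{Var}(X_{ij})/(aL^2)$. This holds whether or not the first condition in the definition of $I_j$ is satisfied. Since $\sum_i|t_i|^2\operatorname{Var}(X_{ij})\le KN/\eta$, the sum in (a) has mean at most $\eta N/4$. Its terms are independent and lie in $[0,1]$, so its exponential has mean at most $e^{\eta N/2}$. Thus (a) fails with probability at most $Ne^{-\eta N/2}$.

(b) Choose $K'$ with $(1+K'^2)^{\kappa/4}\ge e^{K+1}$. By (4) with $\lambda=1$, outside an event of probability $e^{-N}$, at most $\kappa N/4$ singular values of $TX$ exceed $K'\sqrt N$. Suppose also that $\|R\|\le7L\sqrt N$. Weyl's inequality then shows that at most $(1-3\kappa/4)N$ singular values of $A^0=TX-B-R$ exceed $(K'+K+7L)\sqrt N$.

(c) A linear dependence would give a vector of $\mathcal C_0$ in $\ker A$. Apply (5). ∎

Let $\xi'$ be a conditionally independent copy of $\xi$, and put $h_{ij}=(\xi_{ij}-\xi'_{ij})/2$. Then $|h_{ij}|\le L$, and $\mathbb E_{\mathcal G}h_{ij}^2\ge a^3/4$ for $i\in I_j$. For $j\in\Lambda$, define
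$$\psi_j(\theta)=\sum_i\mathbb E_{\mathcal G}\sin^2\big(h_{ij}\langle t_i,\theta\rangle\big),\qquad\theta\in\mathbb R^N .$$
By Minkowski's inequality, $\sqrt{\psi_j}$ is subadditive. It is also even and at most $L|\theta|$, so it is $L$-Lipschitz. The identity $|\mathbb E_{\mathcal G}e^{is\xi_{ij}}|^2=1-2\mathbb E_{\mathcal G}\sin^2(sh_{ij})$ gives
$$|\mathbb E_{\mathcal G}e^{i\langle\theta,A_j\rangle}|\le e^{-\psi_j(\theta)}.\tag{7}$$
Since $\sin^2s\ge s^2/2$ for $|s|\le1$,
$$\psi_j(\theta)\ge\frac{a^3}8\sum_{i\in I_j:\ |\langle t_i,\theta\rangle|\le1/L}\langle t_i,\theta\rangle^2.\tag{8}$$

For $j\in\Lambda$, put
$$\mathcal C_j=\Big\{v\in S^{N-1}:\ \sum_{i\in I_j\setminus S}\langle t_i,v\rangle^2\le\eta\ \text{ for some }S,\ |S|\le\eta N\Big\}.$$
This set depends only on $X_j$. Split $\langle v,g\rangle=\sum_i\langle t_i,v\rangle\langle t_i,g\rangle$ over $I_j\setminus S$, $I_j^c$ and $I_j\cap S$. If the inequality in (a) holds for $j$, then Cauchy–Schwarz and (3) give
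$$w(\mathcal C_j)\le\big(2\sqrt\eta+(3\eta)^{1/4}\big)\sqrt N\le w_0\sqrt N.\tag{9}$$

Call a unit vector $v\in\mathbb R^N$ *regular* if it lies in no $\mathcal C_j$, $j\in\Lambda$. At most $L^2s^2$ indices satisfy $|\langle t_i,sv\rangle|>1/L$. So, with $c_1=\min(a^3\eta/8,\sqrt\eta/L)$, inequality (8) gives
$$\psi_j(sv)\ge c_1s^2\qquad(v\text{ regular},\ j\in\Lambda,\ 0\le s\le c_1\sqrt N).\tag{10}$$

## 5. Normal vectors have no arithmetic structure

In this section, constants do not depend on the parameter $\mu\in(0,1)$ until it is fixed at the end.

**Lemma 6.** *Assume (a). Let $j\in\Lambda$, and let $V\subset\mathbb R^N$ be a subspace of dimension at least $2\kappa N/3$. There is an auxiliary random vector $y\in V$ with $|y|\le\sqrt N$ such that, for every $\theta\in\mathbb R^N$,*
$$\mathbb P_y\big(\psi_j(\theta+y)\le4L^2\mu^2N\big)\le C^N\mu^{\kappa N/6}.$$

*Proof.* Put $\Sigma=\sum_{i\in I_j}t_it_i^\top\preceq I$. By (a), $\operatorname{tr}(I-\Sigma)\le\eta N$, so at most $2\eta N$ eigenvalues of $\Sigma$ are below $1/2$. Let $V'$ be the intersection of $V$ with the span of the remaining eigenvectors. Then
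$$m:=\dim V'\ge\kappa N/2,\qquad H:=P_{V'}\Sigma|_{V'}\succeq\tfrac12I .$$
Put $r=\mu^{2/3}$, and let $y$ be uniform in the ball of radius $r\sqrt N$ in $V'$.

Let $\mathcal Y$ be the set of points $y$ in this ball with $\psi_j(\theta+y)\le4L^2\mu^2N$. We may assume it contains a point $y_0$. Every $z\in\mathcal Y-y_0$ satisfies $|z|\le2r\sqrt N$ and, by subadditivity, $\psi_j(z)\le16L^2\mu^2N$. The set $S=\{i\in I_j:|\langle t_i,z\rangle|>1/L\}$ has at most $4L^2r^2N$ elements. For $g\in V'$, Cauchy–Schwarz and (8) give
$$\langle Hz,g\rangle=\sum_{i\in I_j}\langle t_i,z\rangle\langle t_i,g\rangle\le C\mu\sqrt N\,|g|+2r\sqrt N\Big(\sum_{i\in S}\langle t_i,g\rangle^2\Big)^{1/2}.$$
Apply (3) to the vectors $P_{V'}t_i$. It shows that the width of $H(\mathcal Y-y_0)$ in $V'$ is at most $C(\mu+r^{3/2})N\le C\mu N$.

By (T5) and $\det H\ge2^{-m}$, we get $\operatorname{vol}\mathcal Y\le(C\mu\sqrt N)^m\operatorname{vol}\mathbb B^m$. The required probability is therefore at most $(C\mu/r)^m\le C^N\mu^{\kappa N/6}$. ∎

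**Proposition 7.** *There is a constant $\mu\in(0,1)$ with the following property. Let $d\le\kappa N/4$, and let $J\subset\Lambda$ with $|J|=d$. With probability at least $1-Ce^{-cN}$,*
$$\psi_j(\theta)\ge\min(c_1|\theta|^2,\mu^2N)\tag{11}$$
*holds for all $j\in\Lambda$ and all $\theta\in\{A_i:i\notin J\}^\perp$ with $|\theta|\le\mu\sqrt N\,e^{\mu^2N/l}$.*

*Proof.* Call a unit vector *normal* if it is orthogonal to all $A_i$, $i\notin J$.

*Step 1: normal vectors are regular.* Fix $j\in\Lambda$. By (H3), $|Bx|\le K\sqrt N|x|$ on a subspace of $\mathbb R^n$ of codimension at most $(1-\kappa)N$. Let $P$ project onto the vectors of this subspace that vanish on $J\cup\{j\}$. Its rank is at least
$$n-d-1-(1-\kappa)N=\kappa N-2d\ge\kappa N/2.$$
The matrix $PA^\top$ annihilates all normal vectors and is independent of $X_j$. Condition on $X_j$ and apply Lemma 4 to $\mathcal C_j$, using (9). By Lemma 5 and a union bound over $j$, all normal vectors are regular with probability at least $1-Ce^{-cN}$.

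*Step 2: level sets.* From now on, condition on $\mathcal G$ and assume that $\mathcal A$ holds. Put
$$G=\{A_j:j\notin\Lambda\}^\perp,\qquad Z=(A_{\Lambda\setminus J})^\top,\qquad Z^0=(A^0_{\Lambda\setminus J})^\top .$$
The matrix $Z$ has $k=|\Lambda|-d\ge N/2$ independent rows. By (c), $\dim G=k+l$. The normal vectors are the unit vectors of $G\cap\ker Z$. Define
$$\|\theta\|_*^2=|\theta|^2+|Z^0\theta|^2/N,\qquad E=\{\theta\in G:\|\theta\|_*\le\sqrt N\}.$$
If $\|R\|\le7L\sqrt N$, then
$$\|v\|_*\le8L\ \text{ for normal }v,\qquad|Z\theta|\le8L\sqrt N\|\theta\|_*\ \text{ for all }\theta.\tag{12}$$

For regular $v$, define
$$\operatorname{LCD}(v)=\inf\Big\{s\ge c_1\sqrt N:\ \min_{j\in\Lambda}\psi_j(sv)\le\mu^2N\Big\},$$
with $\inf\emptyset=\infty$. By (10) and continuity,
$$\psi_j(sv)\ge\min(c_1s^2,\mu^2N)\qquad(j\in\Lambda,\ |s|\le\operatorname{LCD}(v)).\tag{13}$$
It therefore suffices to exclude regular normal vectors with $\operatorname{LCD}(v)<\mu\sqrt Ne^{\mu^2N/l}$.

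Let $D$ range over the numbers $2^pc_1\le\mu e^{\mu^2N/l}$, $p=0,1,\dots$. There are at most $CN$ of them. Put
$$\mathcal S_D=\big\{\operatorname{LCD}(v)\,v:\ v\in G\text{ regular},\ \|v\|_*\le8L,\ D\sqrt N\le\operatorname{LCD}(v)<2D\sqrt N\big\}.$$
Let $\mathcal N_D$ be a maximal subset of $\mathcal S_D$ whose pairwise $\|\cdot\|_*$-distances exceed $\mu\sqrt N$. These sets are fixed under our conditioning.

*Step 3: the size of the net.* The sets $\theta+\frac\mu2E$, $\theta\in\mathcal N_D$, are disjoint. Since $D\ge c_1$, their union $U$ lies in $CD\cdot E$. Each $\theta\in\mathcal S_D$ has $\psi_j(\theta)\le\mu^2N$ for some $j$. By the Lipschitz property, $U$ is covered by the sets
$$U_j=\{\theta\in U:\psi_j(\theta)\le4L^2\mu^2N\},\qquad j\in\Lambda .$$

The subspace $V=V_0\cap G$ has dimension at least $(3\kappa/4-\eta)N\ge2\kappa N/3$. Take $y$ from Lemma 6. By (b), $y\in C\cdot E$. Fubini's theorem in $G$ gives
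$$\operatorname{vol}U_j=\int_G\mathbb P_y(\theta+y\in U_j)\,d\theta\le C^N\mu^{\kappa N/6}\operatorname{vol}(CD\cdot E),$$
because the integrand vanishes outside $CD\cdot E$. Summing over $j$ and dividing by $\operatorname{vol}(\frac\mu2E)$, we obtain
$$|\mathcal N_D|\le C^N\mu^{\kappa N/6}(D/\mu)^{k+l}.\tag{14}$$

*Step 4: the union bound.* Let $\theta\in\mathcal N_D$ and $u=\theta/|\theta|$. Assume $N\ge\mu^{-2}$. For $\varepsilon\ge\mu/D$, we have $1/\varepsilon\le D\sqrt N\le\operatorname{LCD}(u)$ and $\varepsilon\ge e^{-\mu^2N}$. So (T1), (7) and (13) give, for $j\in\Lambda$,
$$\mathbb P_{\mathcal G}(|\langle A_j,u\rangle|\le\varepsilon)\le C\varepsilon\int_{|s|\le1/\varepsilon}\big(e^{-c_1s^2}+e^{-\mu^2N}\big)ds\le C\varepsilon .$$
By (T2) and $k\ge N/2$,
$$\mathbb P_{\mathcal G}(|Z\theta|\le8L\mu N)\le\mathbb P_{\mathcal G}\big(|Zu|\le12L(\mu/D)\sqrt k\big)\le(C\mu/D)^k .$$
By (14), the conditional probability that some $\theta\in\mathcal N_D$ has $|Z\theta|\le8L\mu N$ is at most
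$$C^N\mu^{\kappa N/6}(D/\mu)^l\le C^N\mu^{\kappa N/6}e^{\mu^2N}.$$
**Fix $\mu$ so small that this is at most $e^{-N}$.**

Suppose $\|R\|\le7L\sqrt N$ and some regular normal $v$ has $\operatorname{LCD}(v)<\mu\sqrt Ne^{\mu^2N/l}$. By (12), $\operatorname{LCD}(v)v$ lies in some $\mathcal S_D$, and its nearest point $\theta\in\mathcal N_D$ satisfies $|Z\theta|\le8L\mu N$. A union bound over $D$, together with (6), Lemma 5 and Step 1, completes the proof. ∎

## 6. A small matrix with an arbitrary shift

Put $b=\eta^2/2$ and
$$\Omega=\{y\in S^{d-1}:\ y_j^2\ge b/d\text{ for all }j\}.$$

**Lemma 8.** *Let $W=W^0+W^1$ be an $l\times d$ matrix, where $W^0$ is any deterministic matrix and $W^1$ has independent $L$-subgaussian columns. Let $0<\rho\le1$, and suppose that*
$$\sup_u\mathbb P(|Wz-u|\le2\rho\sqrt d)\le p\qquad\text{whenever }b/3\le|z|^2\le1.$$
*Then*
$$\mathbb P\big(\exists y\in\Omega:\ |Wy|\le\rho\sqrt d\big)\le C^d\rho^{1-d}p .$$

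*Proof.* The case $d=1$ is immediate, so let $d\ge2$. In this proof, put $\|y\|_*^2=|y|^2+|W^0y|^2/d$. For $s\in\{1,2,4,\dots\}$, let $\alpha=\rho/(2s)$. Let $\mathcal N_s$ be a maximal $\alpha$-separated subset of $\{y\in\Omega:\|y\|_*\le3s\}$ in the norm $\|\cdot\|_*$.

Consider the points $(1+i\alpha)y$, with $y\in\mathcal N_s$ and integers $0\le i\le1/\alpha$. They are also $\alpha$-separated, because for different $i$ their Euclidean norms differ by at least $\alpha$. They lie in the $\|\cdot\|_*$-ball of radius $6s$. Comparing volumes gives $|\mathcal N_s|/\alpha\le(13s/\alpha)^d$, so
$$|\mathcal N_s|\le(26s^2)^d\rho^{1-d}.$$

Suppose $y\in\Omega$ and $|Wy|\le\rho\sqrt d$. Take the least $s$ with $\|W^1\|\le s\sqrt d$. Then $|W^0y|\le(1+s)\sqrt d$, so $\|y\|_*\le3s$. The nearest point $y'\in\mathcal N_s$ satisfies
$$|Wy'|\le\rho\sqrt d+(1+s)\alpha\sqrt d\le2\rho\sqrt d .$$
The case $s=1$ thus contributes probability at most $|\mathcal N_1|p$.

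For $s\ge2$ we decouple as in [RV09, §7]. Split the columns into two fixed blocks, each of size at least $d/3$. Since $\|W^1\|>s\sqrt d/2$, one of the two blocks of $W^1$ has norm greater than $s\sqrt d/4$. For either block, condition on its columns and apply the hypothesis to the restriction of $y'$ to the other block. This restriction has squared norm at least $b/3$. Using (2), we get for each fixed $y'\in\mathcal N_s$
$$\mathbb P\big(|Wy'|\le2\rho\sqrt d,\ \|W^1\|>s\sqrt d/2\big)\le2\cdot9^{3d}e^{-s^2d/(128L^2)}\,p .$$
Sum over $y'$ and $s$, using
$$\sum_s\big(s^2e^{-s^2/(128L^2)}\big)^d\le\Big(\sum_ss^2e^{-s^2/(128L^2)}\Big)^d\le C^d.\qquad∎$$

## 7. Incompressible vectors

The next proposition serves both theorems.

**Proposition 9.** *Let $\Gamma\succeq I$ be a deterministic symmetric $N\times N$ matrix. For each $d$-element set $J\subset\Lambda$, let $F_J$ be an $l$-dimensional subspace of $\{A_j:j\notin J\}^\perp$, chosen as a measurable function of those columns. Suppose that, for all $J$,*
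$$\mathbb E\prod_{i=1}^ds_i(P_{F_J}\Gamma)\le K_2^d .$$
*There are $\beta,C,c>0$, depending only on $a,\kappa,K,K_2$, such that for $d\le\beta N$ and all $\varepsilon\ge0$,*
$$\mathbb P\Big(\exists x\in S^{n-1}\setminus\mathcal C_0:\ Ax\in\frac{\varepsilon d}{\sqrt N}\,\Gamma\mathbb B^N\Big)\le(C\varepsilon)^d+Ce^{-cN}.\tag{15}$$

Subspaces $F_J$ of this dimension exist because $N-(n-d)=l$.

*Proof.* Take $\beta\le\min(\kappa/4,\mu^2/2,\eta^2/4)$. First assume $\varepsilon\ge\varepsilon_0:=e^{-\mu^2N/l}$.

*Step 1: a fixed set $J$.* Condition on $\mathcal G$ and on the columns outside $J$. This determines $F=F_J$ and the event of Proposition 7, which we assume holds. The columns in $J$ keep their $\mathcal G$-conditional law. Write $\mathbb P'$ for the conditional probability, and put
$$W=P_FA_J=P_FA_J^0+P_FR_J .$$

Let $b/3\le|z|^2\le1$, and let $\theta\in F$ with $|\theta|\le\sqrt l/\varepsilon$. Note that $\sqrt l/\varepsilon\le\mu\sqrt Ne^{\mu^2N/l}$. By (7) and (11), the characteristic function of $Wz$ at $\theta$ has modulus at most
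$$\exp\Big(-\sum_{j\in J}\psi_j(z_j\theta)\Big)\le e^{-c_1b|\theta|^2/3}+e^{-\mu^2N}.$$
Apply (T1) in $F$. Since $e^{-\mu^2N}\le\varepsilon^l$,
$$\sup_u\mathbb P'(|Wz-u|\le\varepsilon\sqrt d)\le(C\varepsilon)^l+C^le^{-\mu^2N}\le(C\varepsilon)^l.\tag{16}$$

The ellipsoid $\mathcal E=\varepsilon\sqrt{2/\eta}\,P_F\Gamma\mathbb B^N\subset F$ has semi-axes
$$\rho_i=\varepsilon\sqrt{2/\eta}\,s_i(P_F\Gamma)\ge\varepsilon,\qquad1\le i\le l.$$
Let $\mathcal B_J$ be the event that $Wy\in\sqrt d\,\mathcal E$ for some $y\in\Omega$. We claim that
$$\mathbb P'(\mathcal B_J)\le C^d\rho_1\cdots\rho_d.\tag{17}$$

This is trivial if $\rho_d>1$. Otherwise put $\rho=\rho_d$. Let $H$ be the contraction of $F$ that multiplies the $i$-th principal direction of $\mathcal E$ by $\min(1,\rho/\rho_i)$. Then $H\mathcal E$ lies in the ball of radius $\rho$.

The preimage under $H$ of a ball of radius $2\rho$ is an ellipsoid with semi-axes $2\max(\rho_i,\rho)\ge\varepsilon$. By volume comparison, it is covered by at most $\prod_{i\le l}(6\max(\rho_i,\rho)/\varepsilon)$ balls of radius $\varepsilon$. By (16), the matrix $HW$ therefore satisfies the hypotheses of Lemma 8 with
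$$p=C^d\rho_1\cdots\rho_d\,\rho^{d-1}.$$
That lemma gives (17). Removing the conditioning yields
$$\mathbb P(\mathcal B_J)\le(C\varepsilon)^d+Ce^{-cN}.\tag{18}$$

*Step 2: averaging over $J$, as in [RV09].* Let $x$ realize the event in (15). The set
$$S=([n]\setminus\Lambda)\cup\{j:x_j^2>1/(\eta N)\}$$
has at most $2\eta N$ elements, so $\sum_{j\notin S}x_j^2>\eta$. Coordinates with $x_j^2<\eta/(2N)$ contribute at most $\eta/2$ to this sum. Hence at least $\eta^2N/2$ indices $j\in\Lambda$ satisfy
$$\frac\eta{2N}\le x_j^2\le\frac1{\eta N}.$$
Since $d\le\eta^2N/4$, a fraction at least $(\eta^2/4)^d$ of the $d$-element subsets of $\Lambda$ consist only of such indices.

For each such $J$, we have $x_J/|x_J|\in\Omega$, $|x_J|^2\ge\eta d/(2N)$ and $P_{F_J}A_Jx_J=P_{F_J}Ax$. Thus $\mathcal B_J$ occurs. The probability in (15) is therefore at most $(4/\eta^2)^d\max_J\mathbb P(\mathcal B_J)$. The constants in (18) do not depend on $\beta$, so (15) follows for $\varepsilon\ge\varepsilon_0$ once $\beta$ is small.

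For $\varepsilon<\varepsilon_0$, use monotonicity and $(C\varepsilon_0)^d\le C^de^{-\mu^2N/2}\le e^{-\mu^2N/4}$, decreasing $\beta$ again if necessary. ∎

## 8. Proof of Theorem 1

Put $\Theta=(TT^\top)^{1/2}$. Since $s_N(T)\ge1$, the matrix $\Theta^{-1}$ is a contraction. Replacing $(T,B)$ by $(\Theta^{-1}T,\Theta^{-1}B)$ preserves (H1)–(H3) and does not increase $s_n(TX-B)$. So we may assume $TT^\top=I$.

**The case $d\le\beta N$.** By enlarging $C$, we may assume $\varepsilon\le c_0$. Then (1) follows from (5) and Proposition 9 with $\Gamma=I$ and $K_2=1$.

**The case $d>\beta N$.** Take the constants $\beta,C,c$ of the first case for the parameter $K+1$. Put $d'=\lfloor\beta N\rfloor\ge\beta N/2$. Append $d-d'$ columns of independent signs to $X$, and the same number of zero columns to $B$. The hypotheses hold with $K+1$, and the smallest singular value does not increase. The first case, with $\varepsilon_1=1/(eC)$, gives
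$$\mathbb P\big(s_n(TX-B)\le\varepsilon_1d'/\sqrt N\big)\le e^{-d'}+2e^{-cN}.$$
This proves (1) for $\varepsilon\le\varepsilon_1\beta/2$. For larger $\varepsilon$, (1) is trivial after enlarging $C$. ∎

## 9. Proof of Theorem 2

We first check that (H1) holds with some $a=a(q,K)$. For $\tau>0$, the moment assumption gives
$$\mathbb EX_{ij}^2\mathbf 1_{\{|X_{ij}|>\tau\}}\le K/\log^q(e+\tau).\tag{19}$$
Suppose (H1) fails for an entry $Z$, and let $Z'$ be an independent copy. Then the event $\{|Z-Z'|\ge2a\}$ has probability at most $2a$, so
$$2=\mathbb E(Z-Z')^2\le4a^2+4\big(2a\tau^2+K/\log^q(e+\tau)\big).$$
This is false if $\tau$ is chosen large and then $a$ small.

By homogeneity, assume $\|T^+\|_{HS}^2=N$. Put
$$\Theta=(TT^\top)^{1/2},\qquad\hat T=\Theta^{-1}T,\qquad A=\hat TX,\qquad\Gamma=(I+\Theta^{-2})^{1/2}.$$
Then $TX=\Theta A$ and $\operatorname{tr}\Gamma^2=2N$. The matrix $A$ satisfies the standing assumptions with $B=0$ and $\kappa=1/2$.

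Fix $J$ with $|J|=d$. Start from $F^{(N)}=\mathbb R^N$ and reveal the $N-l$ columns outside $J$ one at a time. If the next column is $A_j$, let $F^{(r-1)}=F^{(r)}\cap A_j^\perp$ when this is a proper subspace of $F^{(r)}$. Otherwise, let $F^{(r-1)}$ be any measurably chosen hyperplane in $F^{(r)}$. Put $F_J=F^{(l)}$.

Revealing columns in this way is the method used in [LP] for $d=1$. We apply it to determinants and combine it with a truncation.

**Lemma 10.** *For every deterministic $N\times d$ matrix $U$ with orthonormal columns,*
$$\mathbb E\det(U^\top P_{F_J}U)\le(Cd/N)^d.$$

*Proof.* Write $P_r=P_{F^{(r)}}$ and $\Delta_r=\det(U^\top P_rU)$. Then $\Delta_N=1$ and $0\le\Delta_{r-1}\le\Delta_r$.

Condition on the columns already revealed, and suppose $\Delta_r>0$. The matrix $Q_r=P_rU(U^\top P_rU)^{-1}U^\top P_r$ is an orthogonal projection of rank $d$ with $Q_r\preceq P_r$. Hence $Q=\hat T^\top Q_r\hat T$ and $P=\hat T^\top P_r\hat T$ are orthogonal projections in $\mathbb R^M$, of ranks $d$ and $r$, with $Q\preceq P$.

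Let $Z=X_j$ be the next column of $X$. The determinant formula for a rank-one update gives
$$\Delta_{r-1}\le\Delta_r\Big(1-\frac{|QZ|^2}{|PZ|^2}\Big),$$
where $0/0=0$. Equality holds when $PZ\ne0$.

Put $\tau=r^{1/4}$. Define
$$Y_i=Z_i\mathbf 1_{\{|Z_i|\le\tau\}}-\mathbb EZ_i\mathbf 1_{\{|Z_i|\le\tau\}},\qquad\lambda_i=\mathbb EY_iZ_i\in[0,1].$$
Then $|Y_i|\le2\tau$ and $\mathbb EY_i^2\le1$. By (19), $\lambda_i\ge1-K/\log^q(e+\tau)$. Expanding a square gives the pointwise inequality
$$\frac{|QZ|^2}{|PZ|^2}\ge\frac2r\langle QZ,Y\rangle-\frac1{r^2}|QY|^2|PZ|^2 ,$$
which also holds when $PZ=0$.

We have $\mathbb E\langle QZ,Y\rangle=\sum_iQ_{ii}\lambda_i$. Since the pairs $(Y_i,Z_i)$ are independent and centered,
$$\begin{aligned}\mathbb E|QY|^2|PZ|^2&=\sum_iQ_{ii}P_{ii}\mathbb EY_i^2Z_i^2+\sum_{i\ne k}Q_{ii}P_{kk}\mathbb EY_i^2+2\sum_{i\ne k}Q_{ik}P_{ik}\lambda_i\lambda_k\\&\le4\tau^2d+dr+2d .\end{aligned}$$
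For the last sum we used $\operatorname{tr}(Q\,\mathrm{diag}(\lambda)P\,\mathrm{diag}(\lambda))\le\operatorname{tr}Q=d$. Consequently,
$$\mathbb E\frac{|QZ|^2}{|PZ|^2}\ge\frac dr(1-\omega_r),\qquad\omega_r=\frac{2K}{\log^q(e+r^{1/4})}+\frac6{\sqrt r}.$$
Because $q>1$, the series $\sum_r\omega_r/r$ converges. Iterating,
$$\mathbb E\Delta_l\le\exp\Big(-d\sum_{r=l+1}^N\frac{1-\omega_r}r\Big)\le C^d\Big(\frac{l+1}{N+1}\Big)^d\le(Cd/N)^d.\qquad∎$$

Work in an orthonormal eigenbasis of $\Gamma$, with eigenvalues $\gamma_i$. The product of the $d$ largest eigenvalues of $\Gamma P_{F_J}\Gamma$ is at most the sum of its principal $d\times d$ minors. By Lemma 10,
$$\mathbb E\prod_{i=1}^ds_i(P_{F_J}\Gamma)^2\le\Big(\frac{Cd}N\Big)^d\sum_{|S|=d}\prod_{i\in S}\gamma_i^2\le\Big(\frac{Cd}N\Big)^d\frac{(2N)^d}{d!}\le C^d .$$
So Proposition 9 applies. If $|TXx|\le\varepsilon d/\sqrt N$, then
$$Ax\in\frac{\varepsilon d}{\sqrt N}\Theta^{-1}\mathbb B^N\subset\frac{\varepsilon d}{\sqrt N}\Gamma\mathbb B^N .$$
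Thus (15) handles all unit vectors outside $\mathcal C_0$ when $d\le\beta N$.

For $\mathcal C_0$, let $P$ be the spectral projection of $\Theta$ for eigenvalues at least $1/\sqrt2$. Since $\operatorname{tr}\Theta^{-2}=N$, its rank is at least $N/2$. Also $|TXx|\ge|PAx|/\sqrt2$. By Lemma 4, with probability at least $1-2e^{-c_0N}$,
$$\inf_{x\in\mathcal C_0}|TXx|>c_0\sqrt{N/2}.$$
We may assume $\varepsilon\le c_0/\sqrt2$, so this proves Theorem 2 for $d\le\beta N$.

For $d>\beta N$, append columns of independent signs exactly as in Section 8. They satisfy the moment assumption once $K\ge\log^q(e+1)$. ∎
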